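\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmXD}{Theorem XD}
\newtheorem*{thmL}{Theorem L}
\newtheorem*{thmW}{Theorem W}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ma}{\mathfrak{M}}
\newcommand{\mi}{\mathfrak{m}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\suma}{\sideset{}{^*}\sum_{a\bmod q}}
\DeclareMathOperator{\rank}{rank}

\title[Split cubic hypersurfaces in eleven variables]
{Rational points on split cubic hypersurfaces in eleven variables: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D72 (primary), 11E76, 11P55, 14G25 (secondary)}

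\begin{document}

\begin{abstract}
Xue and Dai showed that a rational cubic form in $n\geq 11$ variables has a
non-trivial rational zero if it splits off two forms. We give a short proof,
which needs only one form to split off and treats all splittings at once.
Its deepest input is Weil's bound for Kloosterman sums.
\end{abstract}

\maketitle

\section{Introduction}

Let $C\in\Z[x_1,\ldots,x_n]$ be a cubic form, and write
$X\subseteq\PP^{n-1}$ for its zero locus. Davenport \cite{Dav63} proved that
$X(\Q)\neq\emptyset$ when $n\geq16$. Heath-Brown lowered the bound to $10$ for
non-singular $X$ in \cite{HB83}, and to $14$ for all $X$ in \cite{HB07}.
Browning \cite{Bro} reached $13$ when $C$ \emph{splits off a form}, that is, when
\begin{equation}\label{split}
C(x_1,\ldots,x_n)=C_1(x_1,\ldots,x_{m_1})+C_2(x_{m_1+1},\ldots,x_n)
\end{equation}
for non-zero integral cubic forms $C_i$ in $m_i\geq1$ variables. If $C$ is a sum
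of three such forms in disjoint sets of variables, it is said to \emph{split off
two forms}. The main theorem of Xue and Dai concerns this case.

\begin{thmXD}[{\cite[Theorem 1.1]{XD}}]
If $n\geq11$ and $C$ splits off two forms, then $X(\Q)\neq\emptyset$.
\end{thmXD}

Their argument depends on the sizes of the three blocks. Most cases are referred
to the geometry of singular cubic surfaces and threefolds, together with the
Hasse principles of Hooley \cite{Hoo} and of Colliot-Th\'el\`ene and Salberger
\cite{CS}. The types $(1,2,8)$ and $(1,1,9)$ are then treated by two separate
applications of the circle method, using estimates of Davenport, Heath-Brown,
Hua, Wooley and Br\"udern.

Recently Bonolis, Browning, Glas and Wang \cite{BBGW} proved that $n\geq10$
suffices for every cubic form. This contains Theorem XD and also the theorem
below. Their proof takes more than fifty pages and uses Deligne's theory,
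stratifications by singular support, a geometric sieve and dimension growth
bounds. What we offer is a much simpler proof in the split case.

\begin{theorem}\label{main}
If $n\geq11$ and $C$ splits off a form, then $X(\Q)\neq\emptyset$.
\end{theorem}

Theorem XD follows by merging two of the three blocks. None of the results
mentioned so far is used in the proof. Apart from textbook tools, such as Poisson
summation, Hensel's lemma and Minkowski's second theorem, we quote only the
following two facts.

\begin{thmL}[Demyanov for $p\neq3$, Lewis \cite{Lew} in general]
A cubic form over $\Q_p$ in at least ten variables has a non-trivial zero over
$\Q_p$.
\end{thmL}

\begin{thmW}[Sali\'e, Weil \cite{Weil}; see {\cite[Chapters 11 and 12]{IK}}]
Let $p$ be an odd prime, and let $r,c,c'$ be integers with $p\nmid c$. Then
\[
\Bigl|\sum_{a=1}^{p-1}\Bigl(\frac ap\Bigr)^{r}
e^{2\pi i(ca+c'\bar a)/p}\Bigr|\leq2\sqrt p,
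\qquad\text{where } a\bar a\equiv1\pmod p.
\]
\end{thmW}

As in \cite{Bro} and \cite{XD}, we estimate mean squares of cubic exponential
sums by Heath-Brown's averaged van der Corput method \cite{HB07}. For a cubic
form $F$ this leads to sums over the quadratic polynomials $F(x+h)-F(x)$, taken
near fractions $a/q$. In those papers each $a$ is treated separately, by Weyl
differencing and Davenport's shrinking lemma. We obtain the same bound from
Poisson summation, in a form that keeps the sum over $a$. Completing the square
leaves the constant term $F(h)/4$, which cannot vanish for $h\neq0$ if $F$ has no
rational zero. Theorem W therefore saves a further factor $q^{1/2}$ on average,
whatever the singularities of $F$. The outcome is one estimate,
Proposition~\ref{mean}, which covers every block size, all the minor arcs and the
convergence of the singular series.

The idea of combining averaged van der Corput differencing with Kloosterman's sum
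over $a$ is not ours. Marmon and Vishe \cite{MV} used it for quartic forms, and
Northey and Vishe \cite{NV} for pairs of cubic forms, where quadratic sums also
arise. Bounding theta sums through successive minima is familiar from work of
G\"otze \cite{Got}. Placing the weight at a point where the Hessian is
invertible is also a known device; see \cite[\S3]{Bro}.

In \S2 we draw two consequences from the absence of rational zeros. In \S3 we
deduce Theorem~\ref{main} from Proposition~\ref{mean}. The quadratic sums are
estimated in \S4, and the proposition is proved in \S5. In \S6 we explain where
the number eleven comes from.

We write $e(t)=e^{2\pi it}$ and $e_q(t)=e(t/q)$. The Euclidean norm is $|\cdot|$,
the divisor function is $\tau$, and a starred sum runs over reduced residues.
Implied constants may depend on the forms, on the fixed weight functions and on
an arbitrarily small $\eps>0$.

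\section{Geometric results on anisotropic cubic forms}

A form is \emph{anisotropic} if it has no non-trivial rational zero. For an
integral cubic form $F$ in $m$ variables, let $M(h)=M_F(h)$ be its matrix of
second derivatives at $h$. It is linear in $h$, and satisfies $M(h)y=M(y)h$ and
$h^TM(h)h=6F(h)$. Expanding about $x+h/2$ gives
\begin{equation}\label{diff}
F(x+h)-F(x)=\tfrac12\bigl(x+\tfrac h2\bigr)^TM(h)\bigl(x+\tfrac h2\bigr)
+\tfrac14F(h).
\end{equation}

The first lemma is due to Davenport \cite{Dav63}. We include a proof, in the
language of tangent spaces used in \cite[\S1.4]{RM} and \cite[\S3]{BBGW}.

\begin{lemma}\label{rank}
Let $F$ be anisotropic. For $0\leq r\leq m$ and $H\geq1$, we have
\[
\#\{h\in\Z^m:|h|\leq H,\ \rank M(h)=r\}\ll H^r.
\]
\end{lemma}

\begin{proof}
Let $Z$ be an irreducible component of the Zariski closure in $\mathbb C^m$ of
$\Sigma=\{h\in\Z^m:\rank M(h)=r\}$. It has $O(H^{\dim Z})$ integer points with
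$|h|\leq H$, so it suffices to show that $\dim Z\leq r$.

Since $\Sigma\cap Z$ is dense in $Z$, the variety $Z$ is defined over $\Q$ and
has a smooth point $h\in\Sigma$. Choose rational coordinates in which
$M(h)=\bigl(\begin{smallmatrix}M_0&0\\0&0\end{smallmatrix}\bigr)$, with $M_0$
invertible of size $r$. For $i,j>r$, the minor with rows $1,\ldots,r,i$ and
columns $1,\ldots,r,j$ vanishes on $Z$. Its derivative at $h$ in the direction
$y$ is $M(y)_{ij}\det M_0$. Hence, for $y$ in the tangent space $T_hZ$, the
quadratic form with matrix $M(y)$ vanishes on $\ker M(h)$. If $\dim Z>r$, the
rational subspaces $T_hZ$ and $\ker M(h)$ share a non-zero rational vector $y$.
Then $6F(y)=y^TM(y)y=0$, a contradiction.
\end{proof}

\begin{lemma}\label{local}
Let $C$ be anisotropic of the shape \eqref{split}, with $n\geq10$.

\emph{(i)} There are $z_i\in\R^{m_i}$ with $C_1(z_1)+C_2(z_2)=0$ such that
$\partial_1C_i(z_i)\det M_{C_i}(z_i)\neq0$ for $i=1,2$. Here $\partial_1$ is the
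derivative in the first variable of the block.

\emph{(ii)} The form $C$ has a non-singular zero over every $\Q_p$.
\end{lemma}

\begin{proof}
(i) The polynomials $C_i$ and $\partial_1C_i$ are non-zero at $(1,0,\ldots,0)$.
Also $\det M_{C_i}$ is not identically zero, since by Lemma~\ref{rank} it has
only $O(H^{m_i-1})$ integer zeros with $|h|\leq H$. Choose $z_i$ at which none of
the three vanishes, and rescale so that $C_i(z_i)=(-1)^i$.

(ii) Theorem L gives a zero $y\neq0$ over $\Q_p$. Suppose that it is singular, so
that
\[
C(x+ty)=C(x)+\tfrac t2\,x^TM_C(y)x.
\]
The linear map $h\mapsto M_C(h)$ is injective over $\Q$ by anisotropy, and so
also over $\Q_p$. We may therefore choose $x$ with $x^TM_C(y)x\neq0$. Solving for
$t$ gives a zero at which the derivative in the direction $y$ is non-zero.
\end{proof}

\section{The circle method}

Suppose from now on that Theorem~\ref{main} fails for $C$. Setting some variables
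equal to zero, and keeping at least one in each block, we may assume that
$n=m_1+m_2=11$. The forms $C$, $C_1$ and $C_2$ are anisotropic, and
$1\leq m_i\leq10$.

Take $z_i$ as in Lemma~\ref{local}, and a closed ball $B_i$ about $z_i$ on which
$\partial_1C_i$ and $\det M_{C_i}$ do not vanish. Fix smooth functions
$w_i\geq0$ supported in $B_i$ with $w_i(z_i)>0$. For $P\geq1$, put
\[
S_i(\alpha)=\sum_{x\in\Z^{m_i}}w_i(x/P)\,e(\alpha C_i(x)),\qquad S=S_1S_2.
\]
Since $0\notin B_i$ and $C$ is anisotropic, we have
\begin{equation}\label{zero}
\int_{\R/\Z}S(\alpha)\,d\alpha=0.
\end{equation}

For $R\geq1$, let $\Ma(R)\subseteq\R/\Z$ consist of the points $a/q+\beta$ with
\[
1\leq q\leq R,\qquad (a,q)=1,\qquad |\beta|\leq\frac{R^{7/11}}{qP^2}.
\]
By Dirichlet's approximation theorem, $\Ma(R)=\R/\Z$ once $R\geq P^{11/9}$. For
$R\geq2$, put $\mi(R)=\Ma(R)\setminus\Ma(R/2)$.

\begin{proposition}\label{mean}
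For $i=1,2$ and $2\leq R\leq2P^{11/9}$, we have
\[
\int_{\mi(R)}|S_i(\alpha)|^2\,d\alpha\ll
P^{2m_i-3}R^{\frac{18}{11}-\frac13\left(m_i-\frac1{m_i}\right)+\eps}.
\]
\end{proposition}

Now $1/m_1+1/m_2\leq11/10$ and
$\frac{18}{11}-\frac16\bigl(11-\frac{11}{10}\bigr)=-\frac3{220}$. So the
proposition and Cauchy's inequality give
\begin{equation}\label{minor}
\int_{\mi(R)}|S(\alpha)|\,d\alpha\ll P^8R^{-1/100}
\qquad(2\leq R\leq2P^{11/9}).
\end{equation}
As there is no factor $P^\eps$ here, we need only consider major arcs with
bounded denominators. Let $w$ be the product weight $w_1w_2$ on $\R^{11}$, and
put
\[
S_{a,q}=\sum_{x\bmod q}e_q(aC(x)),\qquad
I(t,\eta)=\int_{\R^{11}}w(u)\,e(tC(u)-\eta\cdot u)\,du.
\]

\begin{lemma}\label{major}
Fix $a/q$ and $K>0$. For each real $t$, the quantity $P^{-11}S(a/q+tP^{-3})$
tends to $q^{-11}S_{a,q}I(t,0)$ as $P\to\infty$. For $|t|\leq KP$ it is
$O_{q,K}((1+|t|)^{-11/2})$.
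\end{lemma}

\begin{proof}
The limit follows by taking Riemann sums in each residue class modulo $q$. For
the bound, Poisson summation in each class gives
\[
P^{-11}|S(a/q+tP^{-3})|\leq\sum_{v\in\Z^{11}}|I(t,Pv/q)|.
\]
When $|v|$ is large in terms of $q$ and $K$, the gradient of the phase is
$\gg_q P|v|$, and integration by parts gives $I(t,Pv/q)\ll_{q,K}(P|v|)^{-12}$.
These terms contribute $O_{q,K}(P^{-12})$, which is acceptable. For each of the
remaining $O_{q,K}(1)$ terms we use
\[
|I(t,\eta)|^2\leq\int\Bigl|\int w(u+y)w(u)\,
e\bigl(tC(u+y)-tC(u)\bigr)\,du\Bigr|\,dy.
\]
The inner phase is quadratic in $u$, with second derivatives $O(|t||y|)$ and
gradient $tM_C(u+y/2)y$. The gradient is $\gg|t||y|$, because $u+y/2$ lies in
$B_1\times B_2$, where $M_C$ is invertible. Integration by parts bounds the inner
integral by $O((1+|t||y|)^{-12})$. Since $y\ll1$, we get
$|I(t,\eta)|^2\ll(1+|t|)^{-11}$.
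\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Proposition~\ref{mean}]
Fix $R\geq2$. For large $P$ the arcs of $\Ma(R)$ are disjoint. By
Lemma~\ref{major} and dominated convergence,
$P^{-8}\int_{\Ma(R)}S(\alpha)\,d\alpha$ tends to $\mathfrak S(R)\mathfrak J$ as
$P\to\infty$, where
\[
\mathfrak S(R)=\sum_{q\leq R}\ \suma q^{-11}S_{a,q},\qquad
\mathfrak J=\int_\R I(t,0)\,dt.
\]
The complement of $\Ma(R)$ is covered by the sets $\mi(2^jR)$ with $j\geq1$ and
$2^jR\leq2P^{11/9}$. Hence \eqref{zero} and \eqref{minor} give
\begin{equation}\label{contra}
\mathfrak S(R)\mathfrak J\ll R^{-1/100}.
\end{equation}

Since $\partial C/\partial u_1$ does not vanish on the convex set
$B_1\times B_2$, we may replace the coordinate $u_1$ by $s=C(u)$. This gives
$I(t,0)=\int\rho(s)e(ts)\,ds$ with $\rho$ smooth and compactly supported. As $w$
is positive at the zero $(z_1,z_2)$, Fourier inversion gives
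$\mathfrak J=\rho(0)>0$.

For large $P$, the arcs of $\Ma(R)$ with $R/2<q\leq R$ lie in $\mi(R)$. Integrate
$|S|$ over them and let $P\to\infty$. Then Lemma~\ref{major} and \eqref{minor}
give
\[
\sum_{R/2<q\leq R}\ \suma q^{-11}|S_{a,q}|\int_\R|I(t,0)|\,dt\ll R^{-1/100}.
\]
So the singular series $\mathfrak S=\lim_{R\to\infty}\mathfrak S(R)$ converges
absolutely. As usual, it is then the absolutely convergent product over all
primes of the densities
\[
\lim_{j\to\infty}p^{-10j}\,\#\{x\bmod p^j:C(x)\equiv0\bmod p^j\}.
\]
These are positive by Lemma~\ref{local}(ii) and Hensel's lemma. Thus
$\mathfrak S\mathfrak J>0$, which contradicts \eqref{contra} for large $R$.
\end{proof}

\section{Estimates on the quadratic exponential sums}

It remains to prove Proposition~\ref{mean}. Fix $i$, and write $F=C_i$ and
$m=m_i$. Given $2\leq R\leq2P^{11/9}$, set
\[
Y=R^{7/11},\qquad H=R^{(m+1)/(3m)},\qquad W=R/H.
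\]
Since $1\leq m\leq10$, we have $R^{11/30}\leq H\leq R^{2/3}$. Therefore
\begin{equation}\label{param}
RY\ll P^2,\qquad H\ll P,\qquad 1\leq W\leq YR^{-1/330}.
\end{equation}
We shall estimate the sums
\[
T_h(\alpha)=\sum_{x\in\Z^m}w_i\Bigl(\frac{x+h}P\Bigr)w_i\Bigl(\frac xP\Bigr)
e\bigl(\alpha(F(x+h)-F(x))\bigr)\qquad(h\in\Z^m).
\]

In this section $0<|h|\ll H$, and all estimates are uniform in $h$. Write
$f(x)=F(x+h)-F(x)$, $M=M(h)$ and $r=\rank M$. As $F(h)\neq0$, we have $r\geq1$.
Let $\Delta$ be the product of $2F(h)$ and a non-zero $r\times r$ minor of $M$,
so that $0<|\Delta|\ll H^{m+3}$. For $q\geq1$, define
\[
k=k(q)=\prod_{p\|q,\ p\nmid\Delta}p,\qquad
L=\{y\in\Z^m:My\equiv0\bmod q\},\qquad D_q=[\Z^m:L],
\]
and
\[
U_q(v)=\suma\ \sum_{x\bmod q}e_q(af(x)+v\cdot x)\qquad(v\in\Z^m).
\]

\begin{lemma}\label{complete}
The sum $U_q(v)$ vanishes unless $v/q$ lies in the dual lattice $(2L)^*$. In all
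cases,
\[
|U_q(v)|\leq\tau(k)k^{-1/2}q^{m+1}D_q^{-1/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{diff} we have $f(x+y)-f(x)=\frac12(2x+h+y)^TMy$. So $f$ is unchanged
modulo $q$ under translation by any $y\in2L$. This gives
$U_q(v)=e_q(v\cdot y)U_q(v)$ for such $y$, and the first claim follows. The same
identity shows that, for $(a,q)=1$,
\[
\Bigl|\sum_{x\bmod q}e_q(af(x)+v\cdot x)\Bigr|^2
\leq\sum_{y\bmod q}\Bigl|\sum_{x\bmod q}e_q(ax^TMy)\Bigr|=q^{2m}D_q^{-1}.
\]
Hence $|U_q(v)|\leq q^{m+1}D_q^{-1/2}$ for every $q$ and $v$.

For coprime $q_1,q_2$, the Chinese remainder theorem gives
$D_{q_1q_2}=D_{q_1}D_{q_2}$ and
$U_{q_1q_2}(v)=U_{q_1}(\bar q_2v)U_{q_2}(\bar q_1v)$. It therefore suffices to
gain a factor $2p^{-1/2}$ when $q$ is a prime $p\nmid\Delta$. Then $p$ is odd,
$M$ has rank $r$ modulo $p$, and $D_p=p^r$. By \eqref{diff}, an invertible affine
substitution over $\mathbb F_p$ takes $f$ to
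\[
c+c_1y_1^2+\cdots+c_ry_r^2,\qquad c=F(h)/4\neq0,\quad c_1\cdots c_r\neq0.
\]
The sum over $y_{r+1},\ldots,y_m$ is independent of $a$ and has modulus at most
$p^{m-r}$. Evaluating the Gauss sums in $y_1,\ldots,y_r$, we find that for some
$c'$
\[
|U_p(v)|\leq p^{m-r/2}\Bigl|\sum_{a=1}^{p-1}\Bigl(\frac ap\Bigr)^re_p(ca+c'\bar a)\Bigr|
\leq2p^{m+1/2}D_p^{-1/2},
\]
by Theorem W.
\end{proof}

\begin{lemma}\label{quad}
Suppose that $\frac14\leq\max\{q/R,\ q|\beta|P^2/Y\}\leq2$. Then
\[
\suma T_h(a/q+\beta)\ll\tau(k)k^{-1/2}\,qP^mW^{-r/2}.
\]
\end{lemma}

\begin{proof}
The function $w_i(u+h/P)w_i(u)e^{\pi|u|^2}$ is supported in $B_i$, and each of
its derivatives is bounded uniformly in $h$ and $P$. So its Fourier transform has
$L^1$ norm $O(1)$. By Fourier inversion it is enough to prove the bound,
uniformly in $\theta\in\R^m$, for
\[
\Theta=\suma\ \sum_{x\in\Z^m}e^{-\pi|x|^2/P^2}
e\bigl((a/q+\beta)f(x)+\theta\cdot x\bigr).
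\]

Poisson summation in residue classes modulo $q$ gives
\[
\Theta=q^{-m}\sum_{v\in\Z^m}U_q(v)J(v/q),\qquad
J(\xi)=\int_{\R^m}e^{-\pi|x|^2/P^2}e\bigl(\beta f(x)+(\theta-\xi)\cdot x\bigr)\,dx.
\]
Put $A=P^{-2}\mathrm{Id}+\beta^2P^2M^2$ and $\xi_0=\theta+\frac12\beta Mh$.
Diagonalize $M$ orthogonally. For each eigenvalue $\mu$, use the formula
$\int_\R e^{-\pi zx^2}e(\eta x)\,dx=z^{-1/2}e^{-\pi\eta^2/z}$ with
$z=P^{-2}-\sqrt{-1}\,\beta\mu$. The corresponding eigenvalue of $A$ is
$P^2|z|^2=1/\operatorname{Re}(1/z)$, so that
\[
|J(\xi)|=P^{m/2}(\det A)^{-1/4}e^{-\pi(\xi-\xi_0)^TA^{-1}(\xi-\xi_0)}.
\]
Give $\R^m$ the norm
\[
\|y\|=(y^TAy)^{1/2}\asymp P^{-1}|y|+|\beta|P\,|My|,
\]
in which $L$ has covolume $V=D_q(\det A)^{1/2}$. A second Poisson summation gives
\[
\sum_{\xi\in(2L)^*}e^{-\pi(\xi-\xi_0)^TA^{-1}(\xi-\xi_0)}
=2^mV\sum_{y\in2L}e^{-\pi\|y\|^2}e(\xi_0\cdot y).
\]
By Lemma~\ref{complete}, therefore,
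\[
\Theta\ll\tau(k)k^{-1/2}\,qP^{m/2}V^{1/2}\sum_{y\in L}e^{-\pi\|y\|^2}.
\]

Let $\lambda_1\leq\cdots\leq\lambda_m$ be the successive minima of $L$ in this
norm. Minkowski's second theorem gives $V\asymp\lambda_1\cdots\lambda_m$. So
independent vectors attaining the minima generate a sublattice of index $O(1)$.
By Cramer's rule, the $j$th coordinate of $y$ with respect to these vectors is
$O(\|y\|/\lambda_j)$. Thus $L$ has $O(\prod_j(1+t/\lambda_j))$ points of norm at
most $t$, and we obtain
\begin{equation}\label{theta}
\Theta\ll\tau(k)k^{-1/2}\,qP^{m/2}\prod_{j=1}^m(\lambda_j+\lambda_j^{-1})^{1/2}.
\end{equation}

It remains to bound the minima. Since $q\Z^m\subseteq L\subseteq\Z^m$, the
hypothesis and \eqref{param} give
\[
P^{-1}\leq\lambda_j\ll\frac qP+q|\beta|PH\ll\frac RP+\frac{YH}P\ll\frac PW
\qquad(1\leq j\leq m).
\]
If $y\in L$ and $My\neq0$, then $|My|\geq q$, and so $|y|\gg q/H$. For such $y$
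the hypothesis gives
\[
\|y\|\gg\frac q{HP}+q|\beta|P\gg\frac{\min\{R/H,\,Y\}}P=\frac WP.
\]
As $\ker M$ has dimension $m-r$, it follows that $\lambda_j\gg W/P$ for $j>m-r$.
Hence $\lambda_j+\lambda_j^{-1}$ is $O(P)$ for $j\leq m-r$, and is $O(P/W)$ for
$j>m-r$. The product in \eqref{theta} is therefore $O(P^{m/2}W^{-r/2})$.
\end{proof}

\section{Bounding the minor arc integrals}

\begin{proof}[Proof of Proposition~\ref{mean}]
Fix a smooth function $\psi:\R^2\to[0,1]$ which equals $1$ where
$\frac12\leq\max\{|s|,|t|\}\leq1$ and vanishes unless
$\frac14\leq\max\{|s|,|t|\}\leq2$. For continuous $g$ on $\R/\Z$, put
\[
\E(g)=\sum_{q\geq1}\ \suma\int_\R
\psi\Bigl(\frac qR,\frac{q\beta P^2}Y\Bigr)g\Bigl(\frac aq+\beta\Bigr)\,d\beta.
\]
Since $Y/2\leq(R/2)^{7/11}$, every point of $\mi(R)$ has a representation
$a/q+\beta$ at which $\psi=1$. So $\int_{\mi(R)}g\leq\E(g)$ whenever $g\geq0$.
Also, for $N\in\Z$ and any fixed $\ell\geq0$, integration by parts in $\beta$
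gives
\begin{equation}\label{decay}
\E\bigl(\alpha\mapsto e(N\alpha)\bigr)\ll_\ell
\frac{RY}{P^2}\Bigl(1+\frac{|N|Y}{RP^2}\Bigr)^{-\ell}.
\end{equation}

Following \cite{HB07}, we difference over a box that is long in one direction.
Let $\mathcal B$ be the set of integer points in $[1,P]\times[1,H]^{m-1}$, so
that $\#\mathcal B\gg PH^{m-1}$. Then
\[
\#\mathcal B\cdot S_i(\alpha)=\sum_{x\in\Z^m}\sum_{u\in\mathcal B}
w_i\Bigl(\frac{x+u}P\Bigr)e(\alpha F(x+u)),
\]
and only $O(P^m)$ values of $x$ contribute. By Cauchy's inequality,
\[
|S_i(\alpha)|^2\ll\frac{P^m}{(\#\mathcal B)^2}
\sum_{u,u'\in\mathcal B}T_{u-u'}(\alpha),
\]
where the right side is non-negative. Applying the positive functional $\E$
before taking absolute values, we get
\begin{equation}\label{vdc}
\int_{\mi(R)}|S_i(\alpha)|^2\,d\alpha\ll\Bigl(\frac PH\Bigr)^{m-1}
\sum_{\substack{h\in\Z^m\\ |h_2|,\ldots,|h_m|\leq H}}|\E(T_h)|.
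\end{equation}
We claim that the sum over $h$ is $O(P^{m-2}R^{1+\eps}Y)$. The term $h=0$
satisfies this bound, by \eqref{decay}.

Next suppose that $|h_1|>KH$, where $K$ is a large constant. Recall that
$|\partial_1F|\gg1$ on the ball $B_i$. If $x/P$ and $(x+h)/P$ lie in $B_i$, the
mean value theorem gives $|F(x+h)-F(x)|\gg|h_1|P^2$. By \eqref{decay}, these $h$
contribute
\[
\ll P^{m-2}RY\,H^{m-1}\sum_{h_1>KH}\Bigl(\frac{h_1Y}R\Bigr)^{-\ell}
\ll P^{m-2}RY\,H^m\Bigl(\frac WY\Bigr)^{\ell}.
\]
This is $O(P^{m-2}RY)$ for a large fixed $\ell$, since $W/Y\leq R^{-1/330}$.

The remaining $h$ satisfy $0<|h|\ll H$. For each $q$, the integral in $\E$ is
over a set of measure $O(Y/(qP^2))$. So Lemma~\ref{quad} gives
\[
\E(T_h)\ll P^{m-2}YW^{-r/2}\sum_{q\leq2R}\tau(k(q))\,k(q)^{-1/2},
\qquad r=\rank M(h).
\]
Each $q$ can be written as $k(q)ds$, with $d\mid\Delta$ and $s$ square-full.
There are $O(x^{1/2})$ square-full numbers up to $x$, and hence
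\[
\sum_{q\leq2R}k(q)^{-1/2}\ll\sum_{d\mid\Delta}\
\sum_{\substack{s\leq2R\\ s\text{ square-full}}}\Bigl(\frac R{ds}\Bigr)^{1/2}
\ll\tau(|\Delta|)R^{1/2}\log R.
\]
By the divisor bound and Lemma~\ref{rank}, these $h$ contribute
\[
\ll P^{m-2}YR^{1/2+\eps}\sum_{r=1}^m\Bigl(\frac{H^2}W\Bigr)^{r/2}
\ll P^{m-2}R^{1+\eps}Y,
\]
because $H^2/W=R^{1/m}$. This proves the claim. Now \eqref{vdc} gives
\[
\int_{\mi(R)}|S_i(\alpha)|^2\,d\alpha\ll P^{2m-3}R^{1+\eps}YH^{1-m}
=P^{2m-3}R^{\frac{18}{11}-\frac13\left(m-\frac1m\right)+\eps}.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{main}, and so of Theorem XD.

\section{Further remarks}

To see where the number eleven comes from, let $m_1\leq m_2$ and replace the
exponent $7/11$ by $\kappa$. The last inequality in \eqref{param}, with any power
saving, requires $\kappa>\frac23-\frac1{3m_2}$. A power saving in \eqref{minor}
requires $1+\kappa<\frac16\bigl(n-\frac1{m_1}-\frac1{m_2}\bigr)$. The two
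conditions are compatible exactly when
\[
n>10+\frac1{m_1}-\frac1{m_2}.
\]
This holds for every splitting of eleven variables and for no splitting of ten.
In particular, we do not recover the supplementary results of
\cite[Theorem 1.2]{XD} on certain forms in nine or ten variables.

Without Theorem W we would have to take $H=R^{1/3}$. The same calculation would
then ask for $n>12$, which is the range of Browning's theorem \cite{Bro}.

\end{document}
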